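\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\Lotimes}{\otimes^{\mathsf{L}}}
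\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\DynA}{\mathbb{A}}
\newcommand{\DynD}{\mathbb{D}}
\newcommand{\DynE}{\mathbb{E}}

\begin{document}

\title{Fractionally Calabi-Yau algebras from periodic braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10, 16E10; Secondary 20F36}
\keywords{Fractionally Calabi-Yau algebra, preprojective algebra, replicated algebra, dominant dimension, regular element}

\begin{abstract}
We classify the twisted fractionally Calabi-Yau algebras among the quotients $\Pi_w$ of preprojective algebras associated with elements $w$ of Coxeter groups.
For $w$ of full support, $\Pi_w$ has this property if, and only if, the group is finite and the positive braid lifting $w$ is periodic; the twist can then be removed.
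The Calabi-Yau dimensions which occur are determined by Springer's regular numbers.
In particular, suitable square roots of the longest element give twisted $\frac12$-Calabi-Yau algebras of infinite global dimension in types $\DynA$, $\DynD$, $\DynE_6$ and $\DynE_8$.
This solves a classification problem of Chan, Iyama and Marczinzik for the algebras $\Pi_w$, though not for arbitrary algebras.
We also express the dominant and self-injective dimensions of every replicated algebra of every $\Pi_w$ in terms of the Garside supremum and infimum of a braid.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to decide which members of a basic family of Iwanaga-Gorenstein algebras are twisted fractionally Calabi-Yau.
Here a basic Iwanaga-Gorenstein algebra $A$, with derived Nakayama functor $\nu$, is \emph{twisted $(m,\ell)$-Calabi-Yau} if
\[
\nu^\ell(A)\cong A[m]\quad\text{in }\Db(\mod A),
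\]
and \emph{$(m,\ell)$-Calabi-Yau} if the functors $\nu^\ell$ and $[m]$ are isomorphic \cite{HI}.

Chan, Iyama and Marczinzik \cite{CIM2} point out that little is known about the classification of these algebras, even within special classes.
They ask specifically for the twisted $(m,2)$-Calabi-Yau algebras, and note that in infinite global dimension the answer is unknown already for $m=1$.
A twisted $(1,2)$-Calabi-Yau algebra has self-injective dimension one.
Among path algebras of connected quivers, only the bipartite orientations of $\DynA_3$ occur.

A large supply of algebras of self-injective dimension at most one was found by Iyama and Reiten \cite{IR} and by Buan, Iyama, Reiten and Scott \cite{BIRS}.
Let $\Delta$ be a connected graph without loops, and $W$ its Coxeter group.
Each $w\in W$ defines a finite dimensional quotient $\Pi_w$ of the preprojective algebra of $\Delta$.
Coxeter elements give the path algebras of acyclic quivers, and the longest element $w_0$ of a finite group gives the preprojective algebra of Dynkin type.
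When $w$ has full support and is not a Coxeter element, $\Pi_w$ has infinite global dimension.
Our first result solves the classification problem for this family.
We write $\bw$ for the canonical lift of $w$ to the braid monoid.

\begin{theorem}\label{main-CY}
Let $w\in W$ have full support, and let $\ell\geq1$ and $m$ be integers.
The following are equivalent.
\begin{enumerate}[(1)]
\item $\Pi_w$ is twisted $(m,\ell)$-Calabi-Yau.
\item $\Delta$ is Dynkin, $m<\ell$, and $\bw^\ell=\bw_0^{\ell-m}$.
\end{enumerate}
In this case $\Pi_w$ is $(2m,2\ell)$-Calabi-Yau.
\end{theorem}

For Coxeter elements this is the familiar Calabi-Yau property of Dynkin quivers \cite{MY}.
In general, roots of powers of $\bw_0$ are governed by Springer's theory of regular elements \cite{Spr,BM,Bes}, and we obtain the following list.

\begin{theorem}\label{main-list}
Let $\Delta$ be Dynkin, and let $w$ range over the elements of full support.
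\begin{enumerate}[(1)]
\item The ratios $m/\ell$ for which some $\Pi_w$ is twisted $(m,\ell)$-Calabi-Yau are exactly the numbers $1-2k/d$, where $d$ is a regular number of $W$ and $k$ is an integer with $1\leq k\leq d/2$.
\item $\Pi_w$ is twisted $(1,2)$-Calabi-Yau if, and only if, $w^2=w_0$ and $w$ has half the length of $w_0$.
Such an element exists precisely in the types
\[
\DynA_n\ (n\equiv0,3\bmod 4),\qquad \DynD_n\ (n\not\equiv2\bmod4),\qquad \DynE_6,\qquad\DynE_8.
\]
Outside type $\DynA_3$, these algebras have infinite global dimension.
\end{enumerate}
\end{theorem}

We do not classify arbitrary twisted $(1,2)$-Calabi-Yau algebras.
That class is closed under tensor products with self-injective algebras, so it is much larger than the one listed here.

The proof of Theorem \ref{main-CY} measures how far $\nu^\ell(\Pi_w)$ is from being a shifted projective module, for any $w$.
This has a concrete meaning for the replicated algebras $A^{(r)}$ of \cite{AI}.
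Their dominant and self-injective dimensions were computed in \cite{CIM1} when $A$ is hereditary or, more generally, when all powers of $\nu$ send $A$ to sums of stalk complexes.
By \cite{CIM2}, the two dimensions agree for some $r$ exactly when $A$ is twisted fractionally Calabi-Yau.
For a positive braid $b$, let $\sup b$ be the least number of lifts of elements of $W$ with product $b$.
Let $\inf b$ be the exponent of the largest power of $\bw_0$ dividing $b$ on the left, and zero if $W$ is infinite.

\begin{theorem}\label{main-dim}
Let $w\in W$ have full support.
Then for all $r\geq1$ we have
\[
\domdim \Pi_w^{(r)}=2r+1-\sup(\bw^{r+1})
\quad\text{and}\quad
\idim \Pi_w^{(r)}=2r+1-\inf(\bw^{r+1}).
\]
\end{theorem}

Two facts are behind these results.
The first is that the Nakayama functor of $\Pi_w$ becomes, after restriction to the preprojective algebra and up to a shift, the action of the braid $\bw^{-1}$.
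For Coxeter elements, compare the description of Coxeter functors in \cite{AIRT}.
The second is that the action of a positive braid on simple modules detects its supremum and infimum.
The idea of reading the Garside normal form from such an action is due to Brav and Thomas \cite{BT}, who used it in Dynkin type.
We prove the version we need for all graphs.

The article is organised as follows.
Section \ref{sec-prelim} collects the results that we quote.
In Section \ref{sec-repl}, we compute the dimensions of a replicated algebra from the Nakayama functor of its base algebra.
In Section \ref{sec-preproj}, we establish the two facts above (Subsections \ref{subsec-nak} and \ref{subsec-garside}) and deduce Theorem \ref{main-dim} (Subsection \ref{subsec-dim}).
Section \ref{sec-CY} contains the proofs of Theorems \ref{main-CY} and \ref{main-list}, followed by examples.

\section{Preliminaries}\label{sec-prelim}
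We work over an algebraically closed field $K$, and put $D=\Hom_K(-,K)$.
Modules are right modules, and paths are composed from left to right.
For a complex $X$ we write $H_j(X)=H^{-j}(X)$.

A finite dimensional algebra $A$ is \emph{Iwanaga-Gorenstein} if it has finite injective dimension on both sides.
The two dimensions then have a common value $\idim A$, and $\nu=\nu_A=-\Lotimes_ADA$ is an auto-equivalence of $\Db(\mod A)$ preserving perfect complexes.
The \emph{dominant dimension} $\domdim A$ is the first degree in which the minimal injective coresolution of $A$ has a non-projective term.
It is left-right symmetric \cite{Mue}, so it is also the first degree in which the minimal projective resolution of $DA$ has a non-injective term.

\subsection{Braid monoids}
Let $\Delta$ be a finite connected graph without loops.
Its Coxeter group $W$ is generated by involutions $s_i$ indexed by the vertices, where $s_is_j$ has order $2$, $3$ or $\infty$ according as $i\neq j$ are joined by no edge, one edge or several edges.
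We denote the length function by $l$, and the descent sets by
\[
L(u)=\{i\mid l(s_iu)<l(u)\},\qquad R(u)=\{i\mid l(us_i)<l(u)\}.
\]
The group is finite if, and only if, $\Delta$ is Dynkin.
If $L(u)$ contains every vertex, then $W$ is finite and $u=w_0$.
An element has \emph{full support} if every $s_i$ occurs in its reduced expressions.

The \emph{braid monoid} $B^+$ has generators $\bu$ for $u\in W$, and relations saying that $\bu\bv$ is the lift of $uv$ whenever $l(uv)=l(u)+l(v)$, and that the lift of $1$ is the identity.
The length extends additively to $B^+$.

\begin{definition}
For $b\in B^+$, let $\sup b$ be the least $k$ such that $b=\bu_1\cdots\bu_k$ with $u_j\in W$.
If $W$ is finite, let $\inf b$ be the largest $p$ with $b\in\bw_0^pB^+$; otherwise put $\inf b=0$.
\end{definition}

If $W$ is finite, then $B^+$ embeds in the braid group, this group is torsion-free, and $\bw_0^2$ is central \cite{Del}.

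\subsection{Preprojective algebras}\label{subsec-preproj}
It is convenient to work with a non-Dynkin preprojective algebra throughout.
Choose a connected non-Dynkin graph $\widetilde\Delta$ without loops which contains $\Delta$ as a full subgraph.
Let $\widetilde W\supseteq W$ be its Coxeter group and $\Pi$ its completed preprojective algebra.
For a vertex $i$, the ideal $I_i=\Pi(1-e_i)\Pi$ is idempotent, and $S_i=\Pi/I_i$ is the corresponding simple module.

\begin{theorem}[\cite{IR,BIRS}]\label{thm-BIRS}
Let $u=s_{i_1}\cdots s_{i_k}$ be a reduced expression in $\widetilde W$.
\begin{enumerate}[(1)]
\item The ideal $I_u=I_{i_1}\cdots I_{i_k}$ depends only on $u$ and has finite codimension.
On either side, it is a tilting module of projective dimension at most one, whose endomorphism ring is $\Pi$ acting by multiplication.
\item If $l(uv)=l(u)+l(v)$, then multiplication gives $I_u\Lotimes_\Pi I_v\cong I_{uv}$.
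\item For a finite dimensional $\Pi$-module $X$, we have $\Ext^j_\Pi(X,\Pi)=0$ for $j\neq2$, and $\Ext^2_\Pi(X,\Pi)\cong D\Hom_\Pi(\Pi,X)$ functorially in both arguments.
\item The algebra $\Pi_u=\Pi/I_u$ is Iwanaga-Gorenstein with $\idim\Pi_u\leq1$.
The category $\Sub\Pi_u$ of submodules of finitely generated projective $\Pi_u$-modules is Frobenius and stably $2$-Calabi-Yau.
It has a basic cluster-tilting object with $l(u)$ indecomposable summands.
\end{enumerate}
\end{theorem}

Let $w\in W$ have full support in $\Delta$.
Then $\Pi_w$ does not depend on the choice of $\widetilde\Delta$, and the sum of its simple modules is
\[
S=\bigoplus_{i\in\Delta}S_i.
\]
If $w$ is a Coxeter element, then $\Pi_w$ is the path algebra of an acyclic orientation of $\Delta$ \cite{BIRS}.
Otherwise (4) provides a non-projective module in $\Sub\Pi_w$, and the global dimension is infinite.

If $\Delta$ is Dynkin, then $\Lambda=\Pi_{w_0}$ is the preprojective algebra of $\Delta$ \cite{BIRS}.
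It is self-injective, and its Nakayama automorphism has order at most two \cite{BBK}.
Hence
\begin{equation}\label{eq-Lambda}
\nu_\Lambda(S)\cong S,\qquad\text{and}\qquad D\Lambda\otimes_\Lambda D\Lambda\cong\Lambda\ \text{ as bimodules.}
\end{equation}

For a positive braid $b=\bu_1\cdots\bu_k$ and a complex $X$ of $\Pi$-modules, put
\[
X\cdot b=X\Lotimes_\Pi I_{u_1}\Lotimes_\Pi\cdots\Lotimes_\Pi I_{u_k}.
\]
By Theorem \ref{thm-BIRS} (1) and (2), this defines an auto-equivalence of $\DD(\Pi)$ which depends only on $b$, up to isomorphism.
The same is true on the derived category $\DD(E^{\op}\otimes_K\Pi)$ of $E$-$\Pi$-bimodules, for any algebra $E$.

\section{Replicated algebras}\label{sec-repl}
Let $A$ be a non-zero finite dimensional algebra and $r\geq1$.
The \emph{$r$-th replicated algebra} of $A$ is the matrix algebra
\[
A^{(r)}=\begin{pmatrix}
A&&&\\ DA&A&&\\ &\ddots&\ddots&\\ &&DA&A
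\end{pmatrix}
\]
with rows and columns indexed by $0,\ldots,r$, in which the product of two entries from $DA$ is zero.

Write $B=A^{(r)}$, and let $\varepsilon_0,\ldots,\varepsilon_r$ be the diagonal idempotents.
For an $A$-module $M$, let $[M]_j$ be the $B$-module on which $B$ acts through its $j$-th diagonal entry.
We have
\[
\varepsilon_0B=[A]_0,\qquad \varepsilon_jB\cong D(B\varepsilon_{j-1})\ \ (1\leq j\leq r),\qquad D(B\varepsilon_r)=[DA]_r.
\]
No non-zero summand of $[A]_0$ is injective, since an indecomposable injective module with socle in position $0$ has its top in position $1$.
Thus an indecomposable projective $B$-module is non-injective exactly when its top lies in position $0$.

The next result comes from the splicing of resolutions used in \cite{CIM1} and \cite[Section 3]{CIM2}.
We include the short argument.

\begin{proposition}\label{prop-repl}
Suppose $A$ is Iwanaga-Gorenstein, and put $T=A/\rad A$.
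Let $a$ and $a'$ be the smallest and the largest integer $j$ such that $\Hom_{\Db(\mod A)}(\nu^{r+1}A,T[j])\neq0$.
Then $A^{(r)}$ is Iwanaga-Gorenstein, and
\[
\domdim A^{(r)}=r+a,\qquad \idim A^{(r)}=r+a'.
\]
\end{proposition}
\begin{proof}
Let $X$ be a bounded complex of finitely generated projective $A$-modules, and $1\leq j\leq r$.
There is an exact sequence of complexes
\[
0\to[X\otimes_ADA]_{j-1}\to X\otimes_A\varepsilon_jB\to[X]_j\to0.
\]
The middle complex consists of projective modules with top in position $j$, so it is killed by $\RHom_B(-,[T]_0)$.
Moreover, $[X]_0$ is a complex of projective modules.
Apply the sequence successively to projective resolutions of $\nu A,\ldots,\nu^rA$, with $j=r,\ldots,1$.
We find that $[DA]_r$ has finite projective dimension, and that
\[
\Ext^{r+j}_B([DA]_r,[T]_0)\cong\Hom_{\Db(\mod A)}(\nu^{r+1}A,T[j])\quad\text{for all }j\in\mathbb{Z}.
\]
Since $B^{\op}\cong(A^{\op})^{(r)}$, the first conclusion holds on both sides, and $B$ is Iwanaga-Gorenstein.

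By the second conclusion, the first and last non-injective terms of the minimal projective resolution of $DB$ are in degrees $r+a$ and $r+a'$.
This gives the dominant dimension.
As $r+a'\geq1$, the last non-zero differential of the resolution is a monomorphism into the radical of its target, so its source is not injective.
Hence the resolution ends in degree $r+a'$.
\end{proof}

\section{Quotients of preprojective algebras}\label{sec-preproj}
From now on, $w\in W$ is an element of full support, and $A=\Pi_w$.
We regard complexes of $A$-modules as complexes of $\Pi$-modules without change of notation.

\subsection{The Nakayama functor}\label{subsec-nak}
\begin{lemma}\label{lem-DA}
We have $\Hom_\Pi(I_w,A)=0$, and $\Ext^1_\Pi(I_w,A)\cong DA$ as $A$-$\Pi$-bimodules.
\end{lemma}
\begin{proof}
Put $I=I_w$, and consider the exact sequence $0\to I\to\Pi\to A\to0$.
Applying $\Hom_\Pi(-,\Pi)$ and using Theorem \ref{thm-BIRS} (3), we get
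\[
\Hom_\Pi(I,\Pi)\cong\Pi,\qquad\Ext^1_\Pi(I,\Pi)\cong\Ext^2_\Pi(A,\Pi)\cong DA.
\]
In particular, every map $I\to\Pi$ is a left multiplication, so $\End_\Pi(I)\to\Hom_\Pi(I,\Pi)$ is bijective.
Now apply $\Hom_\Pi(I,-)$ to the same sequence.
Since $\Ext^j_\Pi(I,I)=0$ for $j>0$, we obtain $\Hom_\Pi(I,A)=0$ and $\Ext^1_\Pi(I,A)\cong\Ext^1_\Pi(I,\Pi)$.
All these isomorphisms are natural with respect to left multiplications on either argument, so they respect the bimodule structures.
\end{proof}

\begin{proposition}\label{prop-nak}
Let $E$ be a finite dimensional algebra, and $X$ a bounded complex of finite dimensional $E$-$A$-bimodules.
Then for all $k\geq0$ there is an isomorphism
\[
(\nu^kX)\cdot\bw^k\cong X[k]\quad\text{in }\DD(E^{\op}\otimes_K\Pi).
\]
\end{proposition}
\begin{proof}
By induction it suffices to treat $k=1$.
Let $P_0=I_w\otimes_K\Pi$, and let $P_1$ be the kernel of the multiplication $P_0\to I_w$.
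Then $P=(P_1\to P_0)$ is a complex of bimodules, and a projective resolution of the right module $I_w$.
By Lemma \ref{lem-DA}, the complex $\Hom_\Pi(P,A)$ is isomorphic to $DA[-1]$ in $\DD(A^{\op}\otimes_K\Pi)$.

Replace $X$ by a bounded above complex of finitely generated projective $E$-$A$-bimodules.
Its terms are finitely generated and projective over $A$, and $P$ is bounded.
Therefore the natural map
\[
X\otimes_A\Hom_\Pi(P,A)\to\Hom_\Pi(P,X)
\]
is an isomorphism of complexes.
This says that $(\nu X)[-1]\cong\RHom_\Pi(I_w,X)$.
It remains to apply $-\Lotimes_\Pi I_w$, which is quasi-inverse to $\RHom_\Pi(I_w,-)$.
\end{proof}

Taking $E=K$ and $X=\nu^{-k}S$, we get
\begin{equation}\label{eq-S}
S\cdot\bw^k\cong(\nu^{-k}S)[k].
\end{equation}
If $\Delta$ is Dynkin, then the case $w=w_0$ together with \eqref{eq-Lambda} gives
\begin{equation}\label{eq-w0}
S\cdot\bw_0\cong S[1].
\end{equation}

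\subsection{Supremum and infimum}\label{subsec-garside}
Let $u\in\widetilde W$.
As $I_u$ has projective dimension at most one, $\Tor_1^\Pi(-,I_u)$ is left exact.
For the same reason, if the homology of a complex $Z$ lies in degrees $0,\ldots,k$, then that of $Z\cdot\bu$ lies in degrees $0,\ldots,k+1$, and
\begin{equation}\label{eq-extreme}
H_0(Z\cdot\bu)\cong H_0(Z)\otimes_\Pi I_u,\qquad H_{k+1}(Z\cdot\bu)\cong\Tor_1^\Pi(H_k(Z),I_u).
\end{equation}

\begin{lemma}\label{lem-descent}
Let $u\in\widetilde W$, let $i$ be a vertex of $\widetilde\Delta$, and let $X$ be a $\Pi$-module.
\begin{enumerate}[(1)]
\item If $i\in L(u)$, then $\Tor_1^\Pi(S_i,I_u)\neq0$.
\item If $i\notin L(u)$, then $S_i\otimes_\Pi I_u\neq0$.
\item If $S_i$ is a submodule of $\Tor_1^\Pi(X,I_u)$, then $i\in R(u)$.
\item If $S_i$ is a quotient of $X\otimes_\Pi I_u$, then $i\notin R(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
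We have $S_i\otimes_\Pi I_i=I_i/I_i^2=0$, and $\Tor_1^\Pi(S_i,I_i)\cong\Tor_2^\Pi(S_i,\Pi/I_i)$ is a sum of copies of $S_i$.
Since $-\cdot\bs_i$ is an equivalence, it follows that $S_i\cdot\bs_i\cong S_i[1]$.
Note also that $S_i\cdot\bu$ is non-zero, with homology in degrees $0$ and $1$.

(1) Write $\bu=\bs_i\bv$. Then $S_i\cdot\bu\cong(S_i\cdot\bv)[1]$ has no homology in degree $0$.

(2) Here $\bs_i\bu$ is the lift of an element of $\widetilde W$.
So $(S_i\cdot\bu)[1]\cong S_i\cdot\bs_i\bu$ has no homology in degree $2$, that is, $H_1(S_i\cdot\bu)=0$.

(3) Suppose $i\notin R(u)$, and put $Y=\Tor_1^\Pi(X,I_u)$.
Then $\bu\bs_i$ is the lift of an element of $\widetilde W$, so $\Tor_1^\Pi(Y,I_i)\cong H_2(X\cdot\bu\bs_i)=0$.
As $\Tor_1^\Pi(S_i,I_i)\neq0$, left exactness shows that $S_i$ does not embed in $Y$.

(4) If $\bu=\bv\bs_i$, then $Y=X\otimes_\Pi I_u\cong(X\otimes_\Pi I_v)\otimes_\Pi I_i$ satisfies $YI_i=Y$, because $I_i$ is idempotent.
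Hence $S_i$ is not a quotient of $Y$.
\end{proof}

\begin{proposition}\label{prop-garside}
Let $b\in B^+$.
The largest $j$ with $H_j(S\cdot b)\neq0$ is $\sup b$, and the smallest is $\inf b$.
\end{proposition}
\begin{proof}
We may assume $b\neq1$.
Put $k=\sup b$.
Among the factorisations $b=\bu_1\cdots\bu_k$, choose one for which $\sum_jj\,l(u_j)$ is maximal.
No factor is trivial, since $k$ is minimal.
Moreover,
\[
R(u_j)\subseteq L(u_{j+1})\quad\text{for }1\leq j<k,
\]
because a vertex $i\in R(u_j)\setminus L(u_{j+1})$ would allow us to replace $(u_j,u_{j+1})$ by $(u_js_i,s_iu_{j+1})$.

The complex $S\cdot b$ has no homology above degree $k$.
Put $Z_0=S$ and $Z_j=\Tor_1^\Pi(Z_{j-1},I_{u_j})$.
These modules are finite dimensional, and $Z_k\cong H_k(S\cdot b)$ by \eqref{eq-extreme}.
As $u_1\neq1$, Lemma \ref{lem-descent} (1) gives $Z_1\neq0$.
Suppose $Z_j\neq0$ with $1\leq j<k$, and choose a simple submodule $S_i$ of $Z_j$.
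Then $i\in R(u_j)\subseteq L(u_{j+1})$ by Lemma \ref{lem-descent} (3).
Hence $Z_{j+1}$ contains $\Tor_1^\Pi(S_i,I_{u_{j+1}})\neq0$.
By induction $Z_k\neq0$, which proves the first claim.

For the second claim, \eqref{eq-w0} allows us to remove the factor $\bw_0^{\inf b}$ on the left.
So we assume $\inf b=0$ and $b\neq1$, and show that $H_0(S\cdot b)\neq0$.
This time, choose $b=\bu_1\cdots\bu_k$ with $k=\sup b$ and $\sum_jj\,l(u_j)$ minimal.
Then
\[
L(u_{j+1})\subseteq R(u_j)\quad\text{for }1\leq j<k.
\]
Put $Y_0=S$ and $Y_j=Y_{j-1}\otimes_\Pi I_{u_j}$, so that $Y_k\cong H_0(S\cdot b)$.
Since $\inf b=0$, the element $u_1$ is not a longest element of $W$, and some vertex of $\Delta$ lies outside $L(u_1)$.
Thus $Y_1\neq0$ by Lemma \ref{lem-descent} (2).
Suppose $Y_j\neq0$ with $1\leq j<k$, and choose a simple quotient $S_i$ of $Y_j$.
By Lemma \ref{lem-descent} (4) we have $i\notin R(u_j)$, and so $i\notin L(u_{j+1})$.
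Hence $Y_{j+1}$ surjects onto $S_i\otimes_\Pi I_{u_{j+1}}\neq0$.
By induction $Y_k\neq0$.
\end{proof}

\subsection{Homological dimensions}\label{subsec-dim}
We can now locate both ends of the minimal projective resolution of $\nu^kA$.

\begin{theorem}\label{thm-range}
Let $k\geq1$.
The smallest and the largest integer $j$ such that $\Hom_{\Db(\mod A)}(\nu^kA,S[j])\neq0$ are
\[
k-\sup(\bw^k)\qquad\text{and}\qquad k-\inf(\bw^k)
\]
respectively.
\end{theorem}
\begin{proof}
By \eqref{eq-S}, we have
\[
\Hom_{\Db(\mod A)}(\nu^kA,S[j])\cong H^j(\nu^{-k}S)\cong H_{k-j}(S\cdot\bw^k).
\]
Now apply Proposition \ref{prop-garside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-dim}]
Combine Proposition \ref{prop-repl} with Theorem \ref{thm-range} for $k=r+1$.
\end{proof}

\begin{corollary}
If $\Delta$ is not Dynkin, then $\idim A^{(r)}=2r+1$ and $r\leq\domdim A^{(r)}\leq2r$.
The upper bound is attained if, and only if, $l(w^{r+1})=(r+1)\,l(w)$.
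\end{corollary}
\begin{proof}
We have $\inf(\bw^{r+1})=0$ and $1\leq\sup(\bw^{r+1})\leq r+1$.
The supremum equals $1$ exactly when $\bw^{r+1}$ is the lift of $w^{r+1}$.
\end{proof}

Powers of Coxeter elements of an infinite irreducible Coxeter group are reduced \cite{Spe}.
So for path algebras of non-Dynkin quivers we recover the values $2r$ and $2r+1$ found in \cite{CIM1}.

\section{The fractionally Calabi-Yau property}\label{sec-CY}
\subsection{The criterion}
\begin{proof}[Proof of Theorem \ref{main-CY}]
The complex $\nu^\ell A$ is basic and has as many indecomposable summands as $A$.
Hence it is isomorphic to $A[m]$ if, and only if, its minimal projective resolution is concentrated in homological degree $m$.
By Theorem \ref{thm-range}, this means that
\begin{equation}\label{eq-infsup}
\inf(\bw^\ell)=\sup(\bw^\ell)=p,\quad\text{where }p=\ell-m.
\end{equation}

Suppose \eqref{eq-infsup} holds.
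Since $w\neq1$, we have $p\geq1$, so $W$ is finite and $\bw^\ell=\bw_0^pb$ for some $b\in B^+$.
On the other hand, $\sup(\bw^\ell)=p$ implies $l(\bw^\ell)\leq p\,l(w_0)$.
Therefore $b=1$.
Conversely, comparing lengths shows that $\bw_0^p$ has supremum and infimum $p$.
This proves the equivalence of (1) and (2).

Now assume (2), and put $\Lambda=\Pi_{w_0}$.
As $I_{w_0}\subseteq I_w$, we can regard $A$ as an $A$-$\Lambda$-bimodule.
Apply Proposition \ref{prop-nak} with $E=A$ and $X=A$, once for $w$ and once for $w_0$.
In $\DD(A^{\op}\otimes_K\Pi)$ we obtain
\[
(\nu_A^{2\ell}A)\cdot\bw^{2\ell}\cong A[2\ell],\qquad(\nu_\Lambda^{2p}A)\cdot\bw_0^{2p}\cong A[2p].
\]
The two braids are equal and act by an equivalence, and $\nu_\Lambda^{2p}A\cong A$ by \eqref{eq-Lambda}.
Thus $\nu_A^{2\ell}A\cong A[2m]$ in $\DD(A^{\op}\otimes_K\Pi)$.
So the $2\ell$-th derived tensor power of $DA$ over $A$ has homology only in degree $2m$, where it is isomorphic to $A$ as an $A$-bimodule.
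It follows that $\nu_A^{2\ell}\cong[2m]$ as functors.
\end{proof}

The syzygy functor of a preprojective algebra of Dynkin type is well known to have period dividing six.
This is the case $w=w_0$ of the following.

\begin{corollary}
If $\bw^\ell=\bw_0^p$ with $\ell\geq1$, then $\Omega^{4\ell+2p}X\cong X$ for every object $X$ of the stable category of $\Sub\Pi_w$.
\end{corollary}
\begin{proof}
Since $\idim A\leq1$, the category $\Sub A$ consists of the Gorenstein projective modules, and its stable category is the singularity category of $A$.
This has Serre functor $\nu[-1]$ by Auslander-Reiten duality \cite{AR}, and it is $2$-Calabi-Yau by Theorem \ref{thm-BIRS} (4).
Hence $\nu X\cong X[3]$ for all $X$.
Theorem \ref{main-CY} now gives $X[6\ell]\cong\nu^{2\ell}X\cong X[2\ell-2p]$.
\end{proof}

\subsection{Regular numbers}
Let $\Delta$ be Dynkin, and let $V$ be the real reflection representation of $W$.
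A positive integer $d$ is \emph{regular} if some $g\in W$ has an eigenvector in $V\otimes_{\mathbb{R}}\mathbb{C}$, with eigenvalue $e^{2\pi\mathrm{i}/d}$, on which no root vanishes.
By \cite{Spr}, the regular numbers are the divisors of the entries in the following table.
\[
\begin{array}{c|c|c|c|c}
\DynA_n&\DynD_n&\DynE_6&\DynE_7&\DynE_8\\ \hline
n,\ n+1&n,\ 2n-2&8,\ 9,\ 12&14,\ 18&20,\ 24,\ 30
\end{array}
\]
We will use that $\bw_0^2$ has a $d$-th root in the braid group if, and only if, $d$ is regular \cite[Theorem 12.4]{Bes}.
We also need roots of powers of $\bw_0^2$ which are lifts of elements of $W$.
The construction below is that of Brou\'e and Michel \cite{BM}; see also \cite{HN}.

\begin{lemma}\label{lem-roots}
Let $d$ be regular and $1\leq k\leq d/2$.
Then there is $w\in W$ of full support with $\bw^d=\bw_0^{2k}$.
For $(k,d)=(1,4)$, it can be chosen so that $\bw^2=\bw_0$.
\end{lemma}
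\begin{proof}
Choose $g$ and an eigenvector $x$ as in the definition, and put $x(\theta)=\operatorname{Re}(e^{\mathrm{i}\theta}x)$.
Then
\[
x(\theta+\pi)=-x(\theta),\qquad x(\theta+2\pi/d)=g\,x(\theta).
\]
Call $\theta$ generic if no root vanishes on $x(\theta)$.
After rescaling $x$, we may assume that $0$ is generic.
For generic $\theta$, let $u(\theta)\in W$ be the element which takes the fundamental chamber to the chamber containing $x(\theta)$.
Thus $u(\theta+\pi)=u(\theta)w_0$ and $u(\theta+2\pi/d)=g\,u(\theta)$.

For every root $\alpha$, the zeros of $\theta\mapsto\alpha(x(\theta))$ are simple and form a coset of $\pi\mathbb{Z}$.
So if $\theta\leq\theta'\leq\theta+\pi$ are generic, then $l(u(\theta)^{-1}u(\theta'))$ is the number of positive roots having a zero between $\theta$ and $\theta'$.
This number is additive under subdivision of the interval.

For arbitrary generic $\theta\leq\theta'$, subdivide $[\theta,\theta']$ at generic points $\theta_j$ into intervals of length at most $\pi$.
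Let $b(\theta,\theta')\in B^+$ be the ordered product of the lifts of the elements $u(\theta_j)^{-1}u(\theta_{j+1})$.
By additivity, it is independent of the subdivision.
It is unchanged when both arguments are increased by $2\pi/d$, and $b(\theta,\theta+\pi)=\bw_0$.

As $2\pi k/d\leq\pi$, the braid $b(0,2\pi k/d)$ is the lift of some $w\in W$, and
\[
\bw^d=b(0,2\pi k)=\bw_0^{2k}.
\]
For $(k,d)=(1,4)$ we also have $\bw^2=b(0,\pi)=\bw_0$.
Braid relations preserve the set of letters in a word, so $w$ has full support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-list}]
(1) Every listed ratio occurs, by Lemma \ref{lem-roots} and Theorem \ref{main-CY}.
Conversely, suppose $\Pi_w$ is twisted $(m,\ell)$-Calabi-Yau.
Then $\bw^{2\ell}=z^p$, where $z=\bw_0^2$ and $p=\ell-m$.
Comparing lengths gives $1\leq p\leq\ell$.
Write $p/(2\ell)=k/d$ in lowest terms, so that $1\leq k\leq d/2$ and $m/\ell=1-2k/d$.
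Since $z$ is central, $\bw^dz^{-k}$ has finite order in the braid group, and is therefore trivial.
Choose integers $a,c$ with $ak+cd=1$.
Then $(\bw^az^c)^d=z$, so $d$ is regular.

(2) By Theorem \ref{main-CY}, the condition is $\bw^2=\bw_0$.
This is equivalent to $w^2=w_0$ together with $2\,l(w)=l(w_0)$.
If it holds, then $\bw^4=\bw_0^2$ and $4$ is regular.
If $4$ is regular, then Lemma \ref{lem-roots} provides such an element.
The table gives the stated types.
Finally, if $W$ has rank $n$ and Coxeter number $h$, then $l(w)=nh/4$.
So $w$ is a Coxeter element only when $h=4$, that is, in type $\DynA_3$.
In the other types the global dimension is infinite, by Subsection \ref{subsec-preproj}.
\end{proof}

\subsection{Examples}
We finish with the two smallest types in which Theorem \ref{main-list} (2) gives algebras of infinite global dimension.

\begin{example}
In type $\DynA_4$, let $w=s_1s_4s_2s_3s_2$.
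This is the permutation $25314$ in one-line notation.
It has length $5$, and its square is $54321=w_0$.
In the preprojective algebra $\Lambda$ of $\DynA_4$, the ideal associated with $w$ is $\Lambda(e_2+e_3)\Lambda(e_1+e_4)\Lambda$.
Hence $\Pi_w$ is given by the quiver
\[
1\longrightarrow2\rightleftarrows3\longleftarrow4,
\]
with both cycles of length two equal to zero.
\end{example}

\begin{example}
In type $\DynD_4$, take an orthonormal basis $v_1,\ldots,v_4$ of $V$ and the simple roots
\[
\alpha_0=v_2-v_3,\quad\alpha_1=v_1-v_2,\quad\alpha_2=v_3-v_4,\quad\alpha_3=v_3+v_4.
\]
The element $w=s_1s_0s_2s_0s_3s_0$ acts by $v_1\mapsto v_2\mapsto-v_1$ and $v_3\mapsto v_4\mapsto-v_3$.
So $w^2=-1=w_0$.
Since $l(w_0)=12$, the given expression is reduced, and $\bw^2=\bw_0$.
\end{example}

In both examples, as for any $w$ with $\bw^2=\bw_0$, Theorem \ref{main-dim} gives for all $t\geq1$
\[
\domdim\Pi_w^{(2t-1)}=\idim\Pi_w^{(2t-1)}=3t-1,
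\]
whereas $\domdim\Pi_w^{(2t)}=3t$ and $\idim\Pi_w^{(2t)}=3t+1$.

\end{document}
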